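\documentclass[11pt,reqno]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}

\title[The Robin P\'olya--Szeg\H{o} theorem for tangential polygons]
{An elementary proof of the quantitative Robin P\'olya--Szeg\H{o}
theorem for tangential polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gui, Hu, Li, and Yang proved that the regular $N$-gon has the largest
Robin torsional rigidity of all tangential $N$-gons of the same area,
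with an explicit perimeter deficit. We give a short, self-contained
proof. The Cauchy--Schwarz inequality bounds the energy of each
triangular cell by a rational function that is exact for the regular
cell, and Jensen's inequality is applied to this function. The argument
needs no spectral theory, no differentiation of the energy, and no
division into cases. It also adds to the deficit a term of first order
in the perimeter excess, and it includes the monotonicity along
equal-area regular polygons as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded Lipschitz domain $\Omega\subset\R^2$ and $\beta>0$,
consider the problem
\[
-\Delta u=1\quad\text{in }\Omega,
\qquad
\partial_\nu u+\beta u=0\quad\text{on }\partial\Omega.
\]
The Robin torsional rigidity $\T_\beta(\Omega)$ is the integral of the
solution. We use it only through the formula
\begin{equation}\label{eq:variational}
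\T_\beta(\Omega)=\max_{V\in H^1(\Omega)}
\left\{2\int_\Omega V-\int_\Omega|\nabla V|^2
-\beta\int_{\partial\Omega}V^2\right\}.
\end{equation}
In fluid mechanics it measures the flow rate through a pipe of
cross-section $\Omega$ with slip length $1/\beta$.

At fixed area, $\T_\beta$ is largest for the disk, by a theorem of
Bucur and Giacomini \cite{BG}. The corresponding question for polygons
with a given number of sides goes back, in the Dirichlet case, to
P\'olya and Szeg\H{o} \cite{PSz}. That case was recently settled by
Wang \cite{Wang1} and by Bogosel, Bucur, and Fragal\`a \cite{BBF2}.

Explicit deficits are known for \emph{tangential} polygons, that is,
convex polygons circumscribed about a circle. Gui, Hu, and Li
\cite{GHL} obtained one for the Dirichlet problem, and Gui, Hu, Li, and
Yang \cite[Theorem~1.1]{GHLY} extended it to all $\beta>0$. The proof
in \cite{GHLY} represents the energy of a triangular cell by the
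spectral measure of a self-adjoint operator, computes two moments of
that measure, and estimates a kernel in two ranges of the angle. It
then differentiates the energy in the Robin parameter.

The Robin optimality of the regular polygon has since been proved among
all simple polygons by Chen, Cheng, and Yang \cite{CCY} and by Wang
\cite{Wang2}. The first of these papers uses the two main propositions
of \cite{GHLY} as input. The second also gives stability in terms of
the positions of the vertices. The main theorems of these papers do not
include the explicit perimeter deficit, for which we know no earlier
proof other than that of \cite{GHLY}.

We prove the theorem of \cite{GHLY} by elementary means, in a slightly
stronger form. Throughout, $L$ denotes perimeter and $R_{N,A}$ is the
regular $N$-gon of area $A$.

\begin{theorem}\label{thm:main}
Let $N\ge3$ and $\beta>0$. Let $P$ be a tangential polygon of area
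$A>0$ with at most $N$ sides, and put $\rho:=L(R_{N,A})/L(P)$. Then
$0<\rho\le1$ and
\begin{equation}\label{eq:main}
\begin{aligned}
\T_\beta(R_{N,A})-\T_\beta(P)\ge{}&
\frac{A^2}{8N\tan(\pi/N)}(1-\rho^2)^2
+\frac{A^2}{2\beta L(R_{N,A})}(1-\rho)^2(2+\rho)\\
&+\frac{A^2}{12\beta L(R_{N,A})}\,\rho(1-\rho^2).
\end{aligned}
\end{equation}
The two rigidities are equal if and only if $P$ is a regular $N$-gon.
\end{theorem}

The first line of \eqref{eq:main} is the bound of
\cite[Theorem~1.1]{GHLY}. The term on the second line is nonnegative
and vanishes only to first order at $\rho=1$. The other main results of
\cite{GHLY} are special cases.

\begin{corollary}\label{cor:max}
For each $\beta>0$, the only maximizers of $\T_\beta$ among tangential
$N$-gons of area $A$ are the regular ones. In particular, the only
maximizers among all triangles of area $A$ are equilateral.
\end{corollary}

\begin{theorem}\label{thm:monotone}
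For fixed $A,\beta>0$, the sequence $\T_\beta(R_{N,A})$, $N\ge3$, is
strictly increasing. The gap
$\T_\beta(R_{N+1,A})-\T_\beta(R_{N,A})$ is at least the right-hand side
of \eqref{eq:main} with $N+1$ in place of $N$ and
$\rho=L(R_{N+1,A})/L(R_{N,A})$.
\end{theorem}

The proof runs as follows. As in \cite{GHL,GHLY}, we cut $P$ into right
triangles. The normalized energy of a triangle of slope $a=\tan\alpha$
is a linear function of $a$ minus $a\,d_b(a)$, where $d_b(a)$ is the
minimum of a quadratic functional. The new step is the bound
\[
d_b(a)\ge\frac{m}{1+ka^2},\qquad 0\le k\le1,
\]
with equality at the slope of the regular polygon. This single fraction
replaces the spectral integral of \cite{GHLY}. Because $k\le1$, one
algebraic identity supplies the required convexity for all angles.

The remaining ingredients come from earlier work. The polynomials $p$
and $w$ and the constants in \eqref{eq:constants} below appear in
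\cite[Section~3]{GHLY}. We derive \eqref{eq:identities} as in
\cite[(3.11), (3.16)]{CCY}, which builds on \cite[Section~6]{BBF1}. The
auxiliary bound \eqref{eq:explicit} is contained in
\cite[(3.15)]{CCY}, and the test function behind \eqref{eq:scaling} is
the analogue of that in \cite[Lemma~2.2]{CCY}. Transplanting an
extremal function to a stretched domain is a method of P\'olya and
Schiffer \cite{PSch}, and convexity under stretching is used for
triangular cells in \cite{Wang1,Wang2}. One-pole bounds obtained from
variational principles are familiar in the theory of composites
\cite{Milton}. No result of these works is assumed in our proof.

Section~\ref{sec:cells} reduces the problem to one triangle, and
Section~\ref{sec:rational} proves the rational bound.
Theorem~\ref{thm:main} and Corollary~\ref{cor:max} are proved in
Section~\ref{sec:comparison}, and Theorem~\ref{thm:monotone} in
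Section~\ref{sec:monotone}. Section~\ref{sec:limits} comments on large
and small $\beta$.

\section{Tangential polygons and their mixed cells}\label{sec:cells}

Let $P$ be as in Theorem~\ref{thm:main}, with $n\le N$ sides, inradius
$r$, and interior angles $\pi-2\alpha_1,\dots,\pi-2\alpha_n$. Put
$\alpha_i:=0$ for $n<i\le N$. Then $\alpha_i\in[0,\pi/2)$ and
$\sum_{i=1}^N\alpha_i=\pi$. Write
\[
a_i:=\tan\alpha_i,\qquad S:=\sum_{i=1}^Na_i,\qquad
a_*:=\tan\frac\pi N,\qquad S_*:=Na_*.
\]
The segments from the incenter to the vertices and to the points of
tangency cut $P$ into right triangles, which we call cells. For each
$i\le n$ there are two cells with legs $r$ and $ra_i$, the second leg
lying on $\partial P$. If $r_*$ is the inradius of $R_{N,A}$, it follows
that
\begin{equation}\label{eq:geometry}
A=r^2S=r_*^2S_*,\qquad L(P)=\frac{2A}{r},\qquad
L(R_{N,A})=\frac{2A}{r_*},\qquad
\rho=\frac r{r_*}=\sqrt{\frac{S_*}{S}}.
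\end{equation}
Strict convexity of the tangent gives $S\ge S_*$, so $\rho\le1$.
Equality holds exactly when every $\alpha_i$ is $\pi/N$, that is, when
$P$ is a regular $N$-gon.

On the triangle $D:=\{(x,t):0<t<x<1\}$ define, for $b>0$, the forms
\[
Q_b(u,v):=\int_Du_xv_x+b\int_0^1u(1,t)v(1,t)\dd t,
\qquad
Y(u,v):=\int_Du_tv_t,
\]
and abbreviate $Q_b(v):=Q_b(v,v)$, $Y(v):=Y(v,v)$. For $a>0$, the form
$Q_b+a^{-2}Y$ is bounded on $H^1(D)$ by the trace theorem. It is
coercive because $v(x,t)=v(1,t)-\int_x^1v_x$. All extrema below are
therefore attained. Set
\begin{equation}\label{eq:h}
h_b(a):=a\max_{v\in H^1(D)}J_{a,b}(v),\qquad
J_{a,b}(v):=2\int_Dv-Q_b(v)-a^{-2}Y(v).
\end{equation}

\begin{proposition}\label{prop:cells}
We have $\T_\beta(P)\le2r^4\sum_{i=1}^nh_{\beta r}(a_i)$, with equality
when $P$ is regular.
\end{proposition}

\begin{proof}
Up to an isometry, a cell with legs $r$ and $ra$ is the image of $D$
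under $(x,t)\mapsto(rx,rat)$. If $V(rx,rat)=r^2v(x,t)$, this cell
contributes $r^4aJ_{a,\beta r}(v)$ to the functional in
\eqref{eq:variational}. Summing over the cells gives the inequality.
In a regular polygon, adjacent cells are mirror images of each other.
Copies of the maximizer in \eqref{eq:h} then have matching traces and
form a function $V\in H^1(P)$, which gives equality.
\end{proof}

\section{A rational bound for the mixed-cell energy}\label{sec:rational}

We first split off the explicit part of $h_b$. Fix $b>0$ and let
\[
p:=\frac{1-x^2}{4}+\frac1{2b},\qquad
w:=p-t\Bigl(1-x+\frac1b\Bigr),\qquad
\ell(v):=-\frac12\int_Dt\,v_t.
\]
Thus $p_x=-x/2$ and $w_x=t-x/2$, while $bp=1/2$ and $bw=1/2-t$ on the
side $x=1$. Integration gives
\begin{equation}\label{eq:constants}
Q_b(p)=\frac1{16}+\frac1{4b},\qquad
M:=Q_b(w)=\frac1{48}+\frac1{12b},\qquad
\int_D\frac{t^2}{4}=\frac1{48}.
\end{equation}
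The vector fields $(x/2,\,t/2)$ and $(t-x/2,\,t/2)$ have divergence $1$
and $0$, respectively, and both are tangent to the sides $t=0$ and
$t=x$. Multiplying them by $v\in H^1(D)$ and applying the divergence
theorem, we get
\begin{equation}\label{eq:identities}
\int_Dv=Q_b(p,v)+\ell(v),\qquad \ell(v)=Q_b(w,v).
\end{equation}
Define
\begin{align*}
E_b(a)&:=\max_{v\in H^1(D)}\bigl\{2\ell(v)-Q_b(v)-a^{-2}Y(v)\bigr\},\\
d_b(a)&:=\min_{v\in H^1(D)}\bigl\{Q_b(w-v)+a^{-2}Y(v)\bigr\}.
\end{align*}

\begin{lemma}\label{lem:split}
For $a,b>0$ and $0<\rho\le1$,
\begin{gather}
h_b(a)=a\Bigl(\frac1{16}+\frac1{4b}+E_b(a)\Bigr),\qquad
E_b(a)=M-d_b(a),\label{eq:split}\\
E_{b/\rho}(a)\ge\rho E_b(a)\ge0.\label{eq:scaling}
\end{gather}
\end{lemma}

\begin{proof}
Since $p_t=0$, the first identity in \eqref{eq:identities} gives
\[
J_{a,b}(p+v)=Q_b(p)+2\ell(v)-Q_b(v)-a^{-2}Y(v).
\]
The second gives $2\ell(v)-Q_b(v)=M-Q_b(w-v)$. This proves
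\eqref{eq:split}. The choice $v=0$ shows that $E_b(a)\ge0$. If $v$
attains $E_b(a)$, test $E_{b/\rho}(a)$ with $\rho v$. Since
$\rho^2Q_{b/\rho}(v)\le\rho Q_b(v)$ and $\rho^2Y(v)\le\rho Y(v)$, we
obtain \eqref{eq:scaling}.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:rational}
For all $b,s>0$ there are numbers $0<m\le M$ and $0\le k\le1/(48M)$
such that
\begin{equation}\label{eq:rational}
d_b(a)\ge\frac{m}{1+ka^2}\quad\text{for all }a>0,
\qquad\text{with equality at }a=s.
\end{equation}
In particular, $k\le1$ and $mk\le1/48$.
\end{proposition}

\begin{proof}
Call a pair $(f,g)\in H^1(D)\times L^2(D)$ admissible if
$Q_b(f,v)=\int_Dg\,v_t$ for all $v\in H^1(D)$. For such a pair and
every $v$,
\begin{equation}\label{eq:pair}
Q_b(f,w)=Q_b(f,w-v)+\int_Dg\,v_t.
\end{equation}
Take for $v$ the minimizer of $d_b(a)$. The Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:CS}
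Q_b(f,w)^2\le\bigl(Q_b(f)+a^2\|g\|_2^2\bigr)\,d_b(a).
\end{equation}

We use this twice. The pair $(w,-t/2)$ is admissible by
\eqref{eq:identities}, so \eqref{eq:constants} and \eqref{eq:CS} yield
\begin{equation}\label{eq:explicit}
d_b(s)\ge\frac{M}{1+s^2/(48M)}>0.
\end{equation}
Next, let $u$ be the minimizer of $d_b(s)$. Its Euler equation
$Q_b(w-u,v)=s^{-2}Y(u,v)$ says that $(f,g):=(w-u,\,s^{-2}u_t)$ is
admissible. With $v=u$, identity \eqref{eq:pair} reads
\begin{equation}\label{eq:contact}
Q_b(f,w)=Q_b(f)+s^2\|g\|_2^2=d_b(s).
\end{equation}
Hence $0<Q_b(f,w)^2\le Q_b(f)M$, and we may set
\[
m:=\frac{Q_b(f,w)^2}{Q_b(f)}\in(0,M],\qquad
k:=\frac{\|g\|_2^2}{Q_b(f)}.
\]
Now \eqref{eq:CS} is the inequality in \eqref{eq:rational}, and
\eqref{eq:contact} gives equality at $a=s$. Finally,
\[
\frac{M}{1+ks^2}\ge\frac{m}{1+ks^2}=d_b(s)\ge\frac{M}{1+s^2/(48M)}
\]
by \eqref{eq:explicit}, so $k\le1/(48M)$. The last assertion follows
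from $48M>1$ and $m\le M$.
\end{proof}

\section{Quantitative comparison with the regular polygon}
\label{sec:comparison}

\begin{lemma}\label{lem:convex}
For $0\le k\le1$, the function
\[
\phi_k(\alpha):=\frac{1+7k}{4}\tan\alpha
+\frac{\tan\alpha}{1+k\tan^2\alpha}
\]
is convex on $[0,\pi/2)$.
\end{lemma}

\begin{proof}
In terms of $\xi:=\tan^2\alpha$, which increases with $\alpha$,
\[
\phi_k'(\alpha)
=(1+\xi)\left(\frac{1+7k}{4}+\frac{1-k\xi}{(1+k\xi)^2}\right).
\]
With $y:=k\xi$, the derivative of this expression in $\xi$ is
\[
\frac{1+7k}{4}+\frac{1-3y+k(y-3)}{(1+y)^3}
=(1-k)\,\frac{(y-1)^2(y+5)}{4(1+y)^3}+k\,\frac{2y(y+2)}{(1+y)^2}\ge0.
\]
(For fixed $y$ both sides are affine in $k$, so it suffices to check
the identity at $k=0$ and $k=1$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b:=\beta r$, and take $m,k$ from Proposition~\ref{prop:rational}
with $s=a_*$. Put
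\[
C:=M+\frac{m(1+7k)}{4}\le\frac{5M}{4}+\frac7{192}
=\frac1{16}+\frac5{48b}.
\]
By \eqref{eq:split} and \eqref{eq:rational}, for $a=\tan\alpha>0$,
\begin{equation}\label{eq:majorant}
aE_b(a)\le Ma-\frac{ma}{1+ka^2}=Ca-m\phi_k(\alpha),
\end{equation}
with equality at $\alpha=\pi/N$. The right-hand side vanishes at
$\alpha=0$. Lemma~\ref{lem:convex} and Jensen's inequality therefore
give
\[
\sum_{i=1}^na_iE_b(a_i)
\le CS-m\sum_{i=1}^N\phi_k(\alpha_i)
\le CS-mN\phi_k\Bigl(\frac\pi N\Bigr)
=S_*E_b(a_*)+C(S-S_*).
\]

Apply Proposition~\ref{prop:cells} and \eqref{eq:split} to $P$ and to
$R_{N,A}$. By \eqref{eq:geometry} we have $r^2(S-S_*)=A(1-\rho^2)\ge0$
and $\beta r_*=b/\rho$, so
\begin{align*}
\T_\beta(P)&\le\frac{Ar^2}{8}+\frac{Ar}{2\beta}+2r^4S_*E_b(a_*)
+A(1-\rho^2)\Bigl(\frac{r^2}{8}+\frac{5r}{24\beta}\Bigr),\\
\T_\beta(R_{N,A})&=\frac{Ar_*^2}{8}+\frac{Ar_*}{2\beta}
+2r_*^4S_*E_{b/\rho}(a_*).
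\end{align*}
Since $r=\rho r_*$, \eqref{eq:scaling} implies
$r_*^4E_{b/\rho}(a_*)\ge r^4E_b(a_*)$. Subtraction leaves
\begin{equation}\label{eq:final}
\T_\beta(R_{N,A})-\T_\beta(P)\ge
\frac{Ar_*^2}{8}(1-\rho^2)^2
+\frac{Ar_*}{2\beta}\Bigl(1-\rho-\frac5{12}\rho(1-\rho^2)\Bigr).
\end{equation}
This is \eqref{eq:main}, because $r_*^2=A/(N\tan(\pi/N))$,
$r_*/2=A/L(R_{N,A})$, and
\[
1-\rho-\frac5{12}\rho(1-\rho^2)
=\frac12(1-\rho)^2(2+\rho)+\frac1{12}\rho(1-\rho^2).
\]

If $P$ is not a regular $N$-gon, then $\rho<1$ and the right-hand side
of \eqref{eq:main} is positive. Otherwise $P$ is congruent to
$R_{N,A}$, and the rigidities agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
The first claim is part of Theorem~\ref{thm:main}. The second is the
case $N=3$, as all triangles are tangential.
\end{proof}

\begin{remark}
In the notation of \cite[proof of Proposition~4.1]{GHLY}, with
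$\lambda=1/k$, Lemma~\ref{lem:convex} is the kernel bound
$K_\xi(\lambda)\le\frac12+\frac7{2\lambda}$ for $\lambda\ge1$ and all
$\xi$. That paper proves the same bound for $\xi\ge1$ and all
$\lambda$. The bound fails when $\lambda<1$ and $\xi$ is small, so a
second majorant is used there. Proposition~\ref{prop:rational} removes
the range $\lambda<1$. This eliminates the second case and accounts for
the extra term in \eqref{eq:main}.
\end{remark}

\section{Monotonicity in the number of sides}\label{sec:monotone}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
The polygon $R_{N,A}$ is tangential, has at most $N+1$ sides, and is
not a regular $(N+1)$-gon. Apply Theorem~\ref{thm:main} to it with
$N+1$ in place of $N$.
\end{proof}

\section{Limits in the Robin parameter}\label{sec:limits}

As $\beta\to\infty$, the Robin rigidity tends to the Dirichlet rigidity
(see \cite[Section~6.1]{GHLY}), and \eqref{eq:main} becomes the
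perimeter deficit of \cite{GHL}.

For small $\beta$, constant test functions in \eqref{eq:variational}
give $\T_\beta(P)\ge A^2/(\beta L(P))$. By \eqref{eq:split} and
\eqref{eq:explicit} we also have $E_b(a)\le a^2/48$, so
Proposition~\ref{prop:cells} gives the reverse inequality up to an
additive constant independent of $\beta$. Thus, for fixed $P$,
\[
\T_\beta(R_{N,A})-\T_\beta(P)
=\frac{A^2(1-\rho)}{\beta L(R_{N,A})}+O(1)
\qquad\text{as }\beta\downarrow0.
\]
The Robin term in \eqref{eq:final} equals this leading term multiplied
by $1-\frac5{12}\rho(1+\rho)$, which is at least $\frac16$. Without the
last term of \eqref{eq:main}, the corresponding factor would tend to
zero as $\rho\to1$.

\section*{Statement on the use of AI tools}
This paper, including its proofs, was produced by an AI system.

\end{document}
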